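\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\hw}{\widehat{w}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\baselineskip=17pt

\title[Uniform approximation beyond Dirichlet's bound]
{On uniform approximation by algebraic numbers beyond Dirichlet's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every integer $n\ge 2$ we construct transcendental real numbers $\xi$ such that,
for every large $H$, some algebraic number $\alpha$ of degree $n$ and height at most $H$
satisfies $|\xi-\alpha|\le H(\alpha)^{-1}H^{-n}(\log H)^{-1+o(1)}$.
The minimal polynomials of two consecutive approximants always have resultant $\pm1$.
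We also prove that the inequality $\min\{w_2(\xi),\hw_n(\xi)\}\le n+1$ of Bugeaud and
Schleischitz is asymptotically sharp, and we confirm an expectation of these authors
in several cases, which include $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

We write $H(P)$ for the largest absolute value of the coefficients of a polynomial $P$,
and $H(\alpha)$ for the height of the minimal polynomial over $\Z$ of an algebraic
number $\alpha$. Let $n$ be a positive integer and $\xi$ a transcendental real number.
For real numbers $w$ and $H$, consider the systems
\begin{equation}\label{eq:poly}
0<|P(\xi)|\le H^{-w},\qquad H(P)\le H,
\end{equation}
and
\begin{equation}\label{eq:alg}
|\xi-\alpha|\le H(\alpha)^{-1}H^{-w},\qquad H(\alpha)\le H,
\end{equation}
whose unknowns are an integer polynomial $P$ and an algebraic number $\alpha$, both of
degree at most $n$. The exponents $w_n(\xi)$ and $w_n^*(\xi)$ are the suprema of the $w$
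for which \eqref{eq:poly} and \eqref{eq:alg}, respectively, can be solved for arbitrarily
large $H$. Asking for a solution for every large $H$ defines the uniform exponents
$\hw_n(\xi)$ and $\hw_n^*(\xi)$. We refer to \cite{book,survey} for their basic
properties. The number $\xi$ is a $U_n$-number if $n$ is the least integer for which
$w_n(\xi)$ is infinite. Such numbers were first constructed by LeVeque \cite{leveque}.

Dirichlet's Theorem gives $\hw_n(\xi)\ge n$, and for almost all $\xi$ it cannot be
improved even by a constant factor \cite{shah}. Up to a constant, a solution of
\eqref{eq:alg} provides a solution of \eqref{eq:poly}. The converse fails, since a
polynomial may be small at $\xi$ because it has several roots moderately close to $\xi$.
There is in fact no analogue of Dirichlet's Theorem for \eqref{eq:alg}, as
$\hw_n^*(\xi)$ can be equal to $1$; see \cite{buglaur}. Even the inequality
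$w_n^*(\xi)\ge n$, conjectured by Wirsing \cite{wirsing}, is open for $n\ge3$.
Po\"els \cite{poelsW} proved that $w_n^*(\xi)\ge n/(2-\log 2)$.

In the other direction, Davenport and Schmidt \cite{davsch} showed that
$\hw_n(\xi)\le 2n-1$. This was first improved for $n\ge3$ by Bugeaud and Schleischitz
\cite{bugsch}, and Po\"els \cite{poelsU} obtained $\hw_n(\xi)\le 2n-n^{1/3}/3$ for
large $n$. We shall be concerned with three inequalities from
\cite[Theorems 2.2--2.4]{bugsch}. For all positive integers $m$ and $n$,
\begin{equation}\label{eq:bs1}
\min\{w_m(\xi),\hw_n(\xi)\}\le m+n-1
\end{equation}
and
\begin{equation}\label{eq:bs2}
\hw_n^*(\xi)\le \frac{n\,w_n(\xi)}{w_n(\xi)-n+1}.
\end{equation}
If $w_{n-1}(\xi)<w_n(\xi)$, then moreover
\begin{equation}\label{eq:bs3}
\hw_n(\xi)\le \frac{n\,w_n(\xi)}{w_n(\xi)-n+1}.
\end{equation}
The fraction is read as $n$ when $w_n(\xi)$ is infinite. All three rest on the fact that
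the resultant of two coprime integer polynomials has absolute value at least $1$.

For $n=2$, Roy \cite{roy} discovered that Dirichlet's bound can be beaten. His extremal
numbers satisfy $\hw_2(\xi)=\hw_2^*(\xi)=(3+\sqrt5)/2$, and they are approximated by a
sequence of quadratic polynomials in which consecutive terms have bounded resultant
\cite{roysmall}. Further examples are the Sturmian continued fractions of Bugeaud and
Laurent \cite{buglaur}. For $n\ge3$ we have found no example in the literature, not even
one where the bound $H^{-n}$ is improved by an arbitrarily small constant factor;
compare the introductions of \cite{kmw} and \cite{poelsU}.

The main purpose of this paper is to construct such examples in every degree for the more
demanding system \eqref{eq:alg}. We gain almost a factor $\log H$. This falls short of a
power of $H$, and we leave open whether $\hw_n^*(\xi)$ can exceed $n$ when $n\ge3$.

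\section{Main results}

Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $n\ge2$ be an integer. There are uncountably many transcendental real numbers $\xi$
such that, for every sufficiently large $H$, the system
\begin{equation}\label{eq:main}
|\xi-\alpha|\le H(\alpha)^{-1}H^{-n}\,\frac{(\log\log H)^{3n}}{\log H},
\qquad H(\alpha)\le H,
\end{equation}
is satisfied by a totally real algebraic number $\alpha$ of degree $n$.
\end{thm}

In particular, $(\xi,\xi^2,\ldots,\xi^n)$ is a singular vector in the sense of
Khintchine. Theorem~\ref{thm:main} is deduced from the next statement, which shows that
the trivial lower bound for the resultant can be attained at every step of the
approximation to a single real number.

\begin{thm}\label{thm:chain}
Let $n\ge2$ be an integer. There are uncountably many real numbers $\xi$ with the
following property. There is a sequence $(\alpha_k)_{k\ge1}$ of totally real algebraic
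numbers of degree $n$, with minimal polynomials $P_k$ and heights $H_k$ tending to
infinity, such that
\[
\Res(P_k,P_{k+1})=\pm1\qquad(k\ge1)
\]
and, for every large $k$,
\begin{gather}
(H_kH_{k+1})^{-n}\ll_n|\xi-\alpha_k|\le (H_kH_{k+1})^{-n}\log H_k,\label{eq:dist}\\
(\log H_k)^2\ll_n\log H_{k+1}\ll_n H_k^{n-1}(\log H_k)^{3n-2}.\label{eq:growth}
\end{gather}
\end{thm}

Bugeaud and Mignotte \cite{bugmig} proved that Liouville's inequality
\begin{equation}\label{eq:liouville}
|\alpha-\beta|\gg_n H(\alpha)^{-n}H(\beta)^{-n},
\end{equation}
for distinct algebraic numbers of degree $n$, is best possible; see \cite{distance} for
unequal degrees. These results concern isolated pairs. In Theorem~\ref{thm:chain} every
$\alpha_k$ belongs to two essentially extremal pairs, and $H_{k+1}$ is controlled in
terms of $H_k$.

By \cite[Corollary~2.5]{bugsch}, a $U_n$-number satisfies $\hw_n(\xi)=n$ and
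$\hw_m^*(\xi)\le n$ for every $m$. Our numbers attain the latter bound.

\begin{cor}\label{cor:U}
The numbers $\xi$ of Theorem~\ref{thm:chain} are $U_n$-numbers, and they satisfy
$\hw_m^*(\xi)=n$ for every $m\ge n$.
\end{cor}

\begin{proof}
By \eqref{eq:dist} and \eqref{eq:growth}, $w_n^*(\xi)$ is infinite. Thus $\xi$ is a
$U_d$-number for some $d\le n$, and $\hw_m^*(\xi)\le d$ for every $m$. We show in
Section~\ref{sec:proofs} that $\xi$ satisfies \eqref{eq:main}. Hence $\hw_m^*(\xi)\ge n$
for $m\ge n$, and $d=n$.
\end{proof}

We turn to the inequality \eqref{eq:bs1}, which is an equality for $m=1$ as soon as
$w_1(\xi)\ge n$. For $m=2$ it is asymptotically sharp.

\begin{thm}\label{thm:sturm}
Let $n=2k$ be a positive even integer and let $\tau$ be the positive root of
$X^2-(k+1)X-1$. Define words on the alphabet $\{1,2\}$ by
\[
W_0=2,\qquad W_1=1,\qquad W_{j+1}=W_j^{\,k+1}W_{j-1}\quad(j\ge1),
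\]
and let $\xi\in(0,1)$ have the word $\lim_j W_j$ as its sequence of partial quotients.
Then $\xi$ is transcendental, $w_2(\xi)>n+1$, and
\[
n+1-\frac{4}{n+4}<n+\frac{k}{\tau}\le\hw_n(\xi)\le n+1.
\]
\end{thm}

For instance, $n=4$ gives $\hw_4(\xi)\ge1+\sqrt{13}=4.6055\ldots$\,. These numbers are
Sturmian continued fractions. Their quadratic approximations were determined in
\cite{buglaur}, and approximation in higher degree was studied by Schleischitz
\cite{schl1,schl2}. We use products of $k$ quadratic approximations. Their roots are no
closer to $\xi$ than those of the factors, so the gain is confined to \eqref{eq:poly}.

Finally, Bugeaud and Schleischitz expect \eqref{eq:bs3} to hold without the assumption
$w_{n-1}(\xi)<w_n(\xi)$. We confirm this in part.

\begin{thm}\label{thm:div}
Let $n\ge2$ be an integer and $\xi$ a transcendental real number. Let $m$ be the least
positive integer with $w_m(\xi)=w_n(\xi)$. If $m$ divides $n$ or $n+1$, then
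\eqref{eq:bs3} holds. In particular, \eqref{eq:bs3} holds for every transcendental real
number when $n\le3$.
\end{thm}

\section{Proofs}\label{sec:proofs}

Until the end of the proof of Theorem~\ref{thm:chain}, the constants implied by $\ll$,
$\gg$, $\asymp$ and $O$ depend only on $n$. We begin with the deduction of
Theorem~\ref{thm:main} from Theorem~\ref{thm:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ be as in Theorem~\ref{thm:chain}. By \eqref{eq:dist} and \eqref{eq:growth},
$|\xi-\alpha_k|$ is non-zero and decreases faster than every power of $H_k$. Thus $\xi$
is transcendental, by Liouville's inequality. Set
\[
\psi(H)=H^{-n}(\log\log H)^{3n}(\log H)^{-1}.
\]
For large $k$ we have
\begin{equation}\label{eq:deduce}
H_k|\xi-\alpha_k|\le H_{k+1}^{-n}\,H_k^{-n+1}\log H_k .
\end{equation}
If $H_k\le(\log H_{k+1})^2$, then \eqref{eq:growth} gives
\[
H_k^{-n+1}\log H_k\ll\frac{(\log H_k)^{3n-1}}{\log H_{k+1}}
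\ll\frac{(\log\log H_{k+1})^{3n-1}}{\log H_{k+1}}.
\]
Otherwise $H_k^{-n+1}\log H_k\le H_k^{-1/2}\le(\log H_{k+1})^{-1}$. In both cases the
right hand side of \eqref{eq:deduce} is at most $\psi(H_{k+1})$ for large $k$. Since
$\psi$ is ultimately decreasing, $\alpha_k$ satisfies \eqref{eq:main} whenever
$H_k\le H<H_{k+1}$.
\end{proof}

The polynomial $P_{k+1}$ will be defined by a relation
\[
P_{k+1}(\alpha_k)=\varepsilon\,P_{k-1}(\alpha_k),
\]
where $\varepsilon$ is a small unit of $\Q(\alpha_k)$ whose other conjugates have nearly
the same modulus. This keeps the absolute value of the resultant with $P_k$ unchanged.
Such units are a classical tool for approximation in a fixed number field; see for
example Peck \cite{peck}. Here the field changes at each step, so we need estimates that
are uniform in the field.

The elements $\omega_j$ in the proof of the first lemma are those of Birch and Merriman
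\cite{birmer}.

\begin{lem}\label{lem:order}
Let $P$ be an irreducible integer polynomial of degree $n$ and $\alpha$ a root of $P$.
Set
\[
\MM=\Z+\Z\alpha+\cdots+\Z\alpha^n,\qquad
\OO=\{\gamma\in\Q(\alpha):\gamma\MM\subset\MM\}.
\]
Then $\OO$ is an order of $\Q(\alpha)$ whose discriminant divides that of $P$.
\end{lem}

\begin{proof}
Since $\MM$ is a finitely generated subgroup of $\Q(\alpha)$ of rank $n$, its ring of
multipliers $\OO$ is an order. Write $P=b_0X^n+\cdots+b_n$ and, for $1\le j\le n-1$, put
\[
\omega_j=b_0\alpha^j+\cdots+b_{j-1}\alpha
=-(b_j+b_{j+1}\alpha^{-1}+\cdots+b_n\alpha^{j-n}).
\]
The first expression shows that $\omega_j\alpha^i\in\MM$ for $0\le i\le n-j$, and the
second one shows the same for $n-j<i\le n$. Hence $\OO$ contains
$1,\omega_1,\ldots,\omega_{n-1}$. These numbers are obtained from
$1,\alpha,\ldots,\alpha^{n-1}$ by a triangular matrix of determinant $b_0^{n-1}$, so their
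discriminant is that of $P$.
\end{proof}

\begin{lem}\label{lem:unit}
There is a constant $J_0$, depending only on $n$, with the following property.
Let $\OO$ be an order of discriminant at most $D$, where $D\ge16$, in a totally real
field $K$ of degree $n\ge2$. Denote by $\gamma_1,\ldots,\gamma_n$ the conjugates of an
element $\gamma$ of $K$. For every integer $J\ge J_0$ there are a unit $\varepsilon$ of
$\OO$ and a real number $Y$ such that $\varepsilon-1\in4\OO$,
\[
e^{-1}Y\le|\varepsilon_i|\le eY\quad(2\le i\le n),
\]
and
\[
J\ll\log Y\ll J^{n-1}D^{1/2}(\log D)^n.
\]
\end{lem}

\begin{proof}
Let $\OO_K$ be the ring of integers of $K$, let $d_K$ be its discriminant, and put
$f=[\OO_K:\OO]$, so that $f^2d_K\le D$. By a theorem of Landau \cite{landau}, the
regulator of $K$ is $\ll d_K^{1/2}(\log d_K)^{n-1}$.

The ideal $\mathfrak f=f\OO_K$ is contained in $\OO$. A unit of $\OO_K$ whose class
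modulo $\mathfrak f$ lies in $(\OO/\mathfrak f)^\times$ is a unit of $\OO$. Furthermore,
$\OO$ has at most $n$ maximal ideals above each prime $p$. Consequently,
\[
[\OO_K^\times:\OO^\times]\le
\frac{\#(\OO_K/\mathfrak f)^\times}{\#(\OO/\mathfrak f)^\times}
\le f\prod_{p\mid f}\Bigl(1-\frac1p\Bigr)^{-n}\ll f(\log\log D)^n\ll f\log D .
\]
The group $\Gamma$ of units of $\OO$ congruent to $1$ modulo $4\OO$ has index at most
$4^n$ in $\OO^\times$. Hence the vectors $(t_2,\ldots,t_n)$, with $t_i=\log|\eta_i|$ and
$\eta\in\Gamma$, form a lattice in $\mathbb R^{n-1}$ of covolume
$V\ll D^{1/2}(\log D)^n$. By Minkowski's theorem, some $\eta\in\Gamma$ gives a non-zero
vector with
\[
0\le t_2\le VJ^{n-2},\qquad |t_i-t_2|\le 1/J\quad(3\le i\le n).
\]
Only finitely many algebraic integers of degree at most $n$ have all their conjugates in
a given disc. Since $\log|\eta_1|=-(t_2+\cdots+t_n)$, it follows that
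$\max_i|t_i|\gg1$. Therefore $t_2\gg1$ if $J_0$ is large enough. We take
$\varepsilon=\eta^J$ and $\log Y=Jt_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Put $F(X)=(X-4)(X-8)\cdots(X-4n)$ and $I_i=[4i-1,4i+1]$ for $1\le i\le n$. Let $\|G\|$
denote the maximum of $|G|$ on $[0,4n+1]$.

At the two endpoints of $I_i$, the polynomial $F$ has opposite signs and absolute value
at least $3$. Thus a monic real polynomial $G$ of degree $n$ with $\|G-F\|<3$ has exactly
one root $\beta_i$ in each $I_i$. We then have $H(G)\asymp1$ and
\begin{equation}\label{eq:simple}
|x-\beta_i|\le|G(x)|\le(4n)^{n}|x-\beta_i|\qquad(x\in I_i).
\end{equation}
By Lagrange interpolation, there is $\Lambda\ge1$, depending only on $n$, such that
\begin{equation}\label{eq:lagrange}
\|E\|\le\Lambda\max_{1\le i\le n}|E(x_i)|
\end{equation}
for every real polynomial $E$ of degree less than $n$ and every choice of points
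$x_i\in I_i$. We set $C=e^2(4n)^{2n}$.

\smallskip
\emph{The inductive hypotheses.}
We start from
\[
P_0=F+2,\qquad P_1=2F+5=2P_0+1,
\]
and construct integer polynomials $P_k$ of degree $n$, with increasing positive leading
coefficients $a_k$, which satisfy the following conditions.
\begin{enumerate}[(i)]
\item Modulo $4$, the polynomial $P_k$ is congruent to $X^n+2$ if $k$ is even, and to
$2X^n+1$ if $k$ is odd.
\item We have $\|P_k/a_k-F\|\le3-2^{-k}$. We denote by $\alpha_{k,i}$ the root of $P_k$
in $I_i$ and put $\alpha_k=\alpha_{k,1}$.
\item For $k\ge1$, we have $\Res(P_{k-1},P_k)=\pm1$, that is,
\[
a_k^n\prod_{i=1}^n|P_{k-1}(\alpha_{k,i})|=1.
\]
\item For $k\ge1$ and $2\le i,j\le n$, we have
$|P_{k-1}(\alpha_{k,i})|\le C^k|P_{k-1}(\alpha_{k,j})|$.
\item For $k\ge2$, we have $\log a_k\ge(k-1+\log a_{k-1})^2$.
\end{enumerate}
They hold for $k=0$ and $k=1$, since $a_1=2$ and $P_0(\alpha_{1,i})=-1/2$ for every $i$.

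By (i), Eisenstein's criterion applies to $P_k$ or to its reciprocal polynomial. By
(iii), $P_k$ is primitive. So $\alpha_k$ is totally real of degree $n$, its minimal
polynomial is $P_k$, and its height satisfies $H_k\asymp a_k$. Observe also that (v)
implies $k\ll\log a_k$ for $k\ge1$.

\smallskip
\emph{Choice of a unit.}
Let $k\ge1$ and suppose that $P_0,\ldots,P_k$ have been constructed. Let $\MM$ and $\OO$
be attached to $\alpha_k$ as in Lemma~\ref{lem:order}, and number the embeddings of
$\Q(\alpha_k)$ so that the $i$-th one maps $\alpha_k$ to $\alpha_{k,i}$. The discriminant
of $\OO$ is $\ll a_k^{2n-2}$. We apply Lemma~\ref{lem:unit} with
\[
J=\lceil L(k+\log a_k)^2\rceil,
\]
where $L\ge J_0$ will be fixed in a moment, and we put
\[
\theta=\varepsilon P_{k-1}(\alpha_k),\qquad\Theta=\max_{2\le i\le n}|\theta_i|.
\]
We have $|P_{k-1}(\alpha_{k,i})|\ll a_k$ for every $i$, hence also
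$|P_{k-1}(\alpha_{k,i})|\gg a_k^{-2n}$ by (iii). Thus
$\log\Theta=\log Y+O(\log a_k)$. Since $\log Y\gg J$, we can fix $L$, in terms of $n$
only, in such a way that
\begin{equation}\label{eq:Thetalow}
\log\Theta\ge(k+\log a_k)^2,\qquad\Theta\ge8a_k,\qquad\Theta\ge e^2C^k.
\end{equation}
With this choice,
\begin{equation}\label{eq:Thetaup}
\log\Theta\ll a_k^{n-1}(\log a_k)^{3n-2}.
\end{equation}
Condition (iv) gives
\begin{equation}\label{eq:thetai}
e^{-2}C^{-k}\Theta\le|\theta_i|\le\Theta\qquad(2\le i\le n).
\end{equation}
As $\varepsilon$ is a unit, (iii) gives
\begin{equation}\label{eq:norm}
a_k^n\,|\theta_1\cdots\theta_n|=1,
\end{equation}
and therefore
\begin{equation}\label{eq:theta1}
|\theta_1|\le a_k^{-n}(e^2C^k/\Theta)^{n-1}\le1.
\end{equation}

\smallskip
\emph{Definition of $P_{k+1}$.}
The number $\theta-P_{k-1}(\alpha_k)=(\varepsilon-1)P_{k-1}(\alpha_k)$ lies in $4\MM$.
Hence there is an integer polynomial $R$ of degree at most $n$ with $R(\alpha_k)=\theta$
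and $R\equiv P_{k-1}\pmod 4$. We set
\[
P_{k+1}=R+4cP_k,
\]
where the integer $c$ is chosen so that the coefficient $a_{k+1}$ of $X^n$ satisfies
\begin{equation}\label{eq:lead}
2^{k+1}\Lambda\Theta\le a_{k+1}\le2^{k+2}\Lambda\Theta.
\end{equation}
By \eqref{eq:Thetalow}, there are at least two such integers $c$, and $a_{k+1}>a_k$.
We have
\[
P_{k+1}(\alpha_{k,i})=\theta_i\qquad(1\le i\le n).
\]

We now check the conditions for $k+1$. Condition (i) is clear, (iii) is \eqref{eq:norm},
and (v) follows from \eqref{eq:Thetalow}. The polynomial $E=P_{k+1}/a_{k+1}-P_k/a_k$ has
degree less than $n$ and takes the value $\theta_i/a_{k+1}$ at $\alpha_{k,i}$. By
\eqref{eq:lagrange}, \eqref{eq:theta1} and \eqref{eq:lead} we get $\|E\|\le2^{-k-1}$,
which yields (ii). We may then apply \eqref{eq:simple} to $P_{k+1}/a_{k+1}$ and obtain
\begin{equation}\label{eq:move}
(4n)^{-n}\frac{|\theta_i|}{a_{k+1}}\le|\alpha_{k+1,i}-\alpha_{k,i}|
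\le\frac{|\theta_i|}{a_{k+1}}\qquad(1\le i\le n).
\end{equation}
Applying \eqref{eq:simple} to $P_k/a_k$ as well, we see that, for $2\le i,j\le n$,
\[
\Bigl|\frac{P_k(\alpha_{k+1,i})}{P_k(\alpha_{k+1,j})}\Bigr|
\le(4n)^{2n}\Bigl|\frac{\theta_i}{\theta_j}\Bigr|\le C^{k+1},
\]
by \eqref{eq:thetai}. This is (iv), and the induction is complete.

\smallskip
\emph{Passage to the limit.}
The estimates \eqref{eq:growth} follow from (v), \eqref{eq:Thetaup} and
\eqref{eq:lead}. By \eqref{eq:theta1}, \eqref{eq:lead} and \eqref{eq:move},
\[
|\alpha_{k+1}-\alpha_k|\le(2^{k+2}e^2C^k\Lambda)^{n-1}(a_ka_{k+1})^{-n}.
\]
Condition (v) gives $\log a_2\ge2$ and then $\log a_k\ge2^{2^{k-2}}$ for $k\ge2$. Hence
the first factor on the right is $o(\log a_k)$. It follows that $(\alpha_k)$ converges to
a real number $\xi$ which satisfies the upper bound in \eqref{eq:dist} for $k\ge k_0$,
where $k_0$ depends only on $n$. In particular,
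$|\xi-\alpha_{k+1}|=o((H_kH_{k+1})^{-n})$. The lower bound in \eqref{eq:dist} now follows
from \eqref{eq:liouville} applied to $\alpha_k$ and $\alpha_{k+1}$.

It remains to count the limits. Consider two constructions which agree up to $P_k$ and use
the same $R$ at the next step, but different integers $c$. By \eqref{eq:liouville} and
\eqref{eq:lead}, the two numbers $\alpha_{k+1}$ are at distance $\gg a_{k+1}^{-2n}$. If
$k$ is large, this exceeds the sum of their distances to the respective limits, by
\eqref{eq:dist} and \eqref{eq:growth}. The limits are then distinct. As we have two
choices at every step, we obtain uncountably many numbers $\xi$.
\end{proof}

The bound for the regulator in Lemma~\ref{lem:unit} is the reason why the gain in
Theorem~\ref{thm:main} is only logarithmic. By \eqref{eq:deduce}, a sequence satisfying
\eqref{eq:dist} and $H_k<H_{k+1}\le H_k^{\,t}$, for a fixed $t$, would give
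$\hw_n^*(\xi)\ge n+(n-1)/t$. We do not know whether such a sequence exists for $n\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:sturm}]
We first recall the quadratic approximations from \cite{buglaur}. We have
\[
W_{j+1}W_j=W_j^{k+1}(W_{j-1}W_j),\qquad W_jW_{j+1}=W_j^{k+1}(W_jW_{j-1}).
\]
By induction, these two words differ exactly in their last two letters. For $j\ge2$, the
first is a prefix of the limit word and the second is a prefix of $W_jW_jW_j\cdots$.

Let $X_j$ be the denominator of $[0;W_j]$ and put $\beta_j=[0;W_j,W_j,\ldots]$. These
denominators are multiplicative under concatenation, up to a factor $2$. Hence
\[
0<|\xi-\beta_j|\ll(X_jX_{j+1})^{-2},\qquad X_{j+1}\asymp X_j^{k+1}X_{j-1},
\]
and $\log X_{j+1}/\log X_j$ tends to $\tau$. The number $\beta_j$ is a root of a quadratic
integer polynomial $Q_j$ with
\[
H(Q_j)\ll X_j,\qquad|Q_j(\xi)|\le X_j^{-(2\tau+1)+o(1)}.
\]
Since $k+1<\tau<k+2$, we get $w_2(\xi)\ge w_2^*(\xi)\ge2\tau+1>n+1$. The Schmidt Subspace
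Theorem shows that $\xi$ is transcendental (see \cite[Theorem~2.10]{survey}), and
\eqref{eq:bs1} gives $\hw_n(\xi)\le n+1$.

For the lower bound, consider the polynomials
\[
P=Q_j^{\,i}\,Q_{j-1}^{\,l},\qquad 1\le i\le k,\quad0\le l\le k-i.
\]
They have degree at most $n$. With $s=i+l/\tau$, they satisfy
\[
H(P)\le X_j^{s+o(1)},\qquad0<|P(\xi)|\le X_j^{-(2\tau+1)s+o(1)}.
\]
Arrange the numbers $s$ in increasing order, from $1$ to $k$, and append $\tau$, which
corresponds to $Q_{j+1}$. We claim that the quotient of two consecutive terms is at most
$\tau/k$. When $l$ increases by $1$, the quotient is at most $1+1/\tau\le\tau/k$. When we
pass from $(i,k-i)$ to $(i+1,0)$, the claim reads
\[
k(i+1)\le\tau i+k-i,
\]
which holds because $\tau\ge k+1$. The last quotient equals $\tau/k$.

Consequently, for every large $H$, one of these polynomials has height at most $H$ and
satisfies $0<|P(\xi)|\le H^{-(2\tau+1)k/\tau+o(1)}$. Thus $\hw_n(\xi)\ge n+k/\tau$.
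Finally, $k/\tau>k/(k+2)=1-4/(n+4)$.
\end{proof}

For the last proof we use the following estimate, which is \cite[Lemma~3.1]{bugsch}.

\begin{lem}\label{lem:res}
Let $\xi$ be a transcendental real number. Let $Q$ and $S$ be coprime non-zero integer
polynomials of degrees at most $m$ and $d$, where $m,d\ge1$. Then
\[
|Q(\xi)|\gg H(Q)^{-d+1}H(S)^{-m}\qquad\text{or}\qquad
|S(\xi)|\gg H(Q)^{-d}H(S)^{-m+1},
\]
with constants depending only on $m$, $d$ and $\xi$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The case $m=n$ is the one treated in \cite{bugsch}, so we assume that $m\le n-1$. The
implied constants may now depend on $\xi$. By Wirsing's reduction to irreducible
polynomials \cite[Hilfssatz~4]{wirsing} and the minimality of $m$, there is a sequence of
irreducible primitive integer polynomials $Q$ of degree $m$, with heights $B$ tending to
infinity, such that the exponent $v$ defined by $|Q(\xi)|=B^{-v}$ tends to $w_n(\xi)$.
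We may assume that $v\ge n-1/2$.

Fix $\delta\in(0,1)$ and put
\[
x=\frac{v-n+1}{m},\qquad H=B^{(1-\delta)x}.
\]
We claim that, if $B$ is large, then every non-zero integer polynomial $P$ of degree at
most $n$ and height at most $H$ satisfies
\begin{equation}\label{eq:claim}
|P(\xi)|\gg B^{-nv/m}.
\end{equation}
Since $nv/m=x\cdot nv/(v-n+1)$, this gives \eqref{eq:bs3} on letting first $B$ tend to
infinity and then $\delta$ tend to $0$.

Write $P=Q^jS$ with $S$ an integer polynomial coprime to $Q$, and put $d=n-jm$. If $d=0$,
then $S$ is a non-zero integer and \eqref{eq:claim} is clear. Suppose that $d\ge1$. As $m$
divides $n$ or $n+1$, we then have
\begin{equation}\label{eq:j}
(j+1)m\le n+1.
\end{equation}
Gelfond's inequality \cite[Lemma~A.3]{book} gives $H(S)\ll B^{(1-\delta)x-j}$. The first
alternative of Lemma~\ref{lem:res} is excluded for large $B$, because
\[
d-1+m(1-\delta)x\le v-\delta/2.
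\]
The second one yields $|P(\xi)|\gg B^{-u}$, where
\[
u=jv+d+(m-1)(x-j)=\bigl((j+1)m-1\bigr)x+j(n-2m)+n.
\]
Now $nv/m=nx+n(n-1)/m$. In view of \eqref{eq:j}, it is enough to show that
\[
j(n-2m)+n\le n(n-1)/m.
\]
If $n<2m$, this follows from $m\le n-1$. If $n\ge2m$, then \eqref{eq:j} gives
\[
j(n-2m)+n\le\frac{(n+1-m)(n-2m)}{m}+n=\frac{n(n-1)-2(m-1)(n-m)}{m}.
\]
This proves \eqref{eq:claim}. When $n\le3$, every $m\le n$ divides $n$ or $n+1$, which
gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{birmer}
B. J. Birch and J. R. Merriman,
\emph{Finiteness theorems for binary forms with given discriminant},
Proc. London Math. Soc. (3) 24 (1972), 385--394.

\bibitem{book}
Y. Bugeaud,
\emph{Approximation by Algebraic Numbers},
Cambridge Tracts in Math. 160, Cambridge Univ. Press, 2004.

\bibitem{survey}
Y. Bugeaud,
\emph{Exponents of Diophantine approximation},
arXiv:1502.03052.

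\bibitem{buglaur}
Y. Bugeaud and M. Laurent,
\emph{Exponents of Diophantine approximation and Sturmian continued fractions},
Ann. Inst. Fourier (Grenoble) 55 (2005), 773--804.

\bibitem{bugmig}
Y. Bugeaud and M. Mignotte,
\emph{On the distance between roots of integer polynomials},
Proc. Edinb. Math. Soc. 47 (2004), 553--556.

\bibitem{bugsch}
Y. Bugeaud and J. Schleischitz,
\emph{On uniform approximation to real numbers},
Acta Arith. 175 (2016), 255--268.

\bibitem{davsch}
H. Davenport and W. M. Schmidt,
\emph{Approximation to real numbers by algebraic integers},
Acta Arith. 15 (1969), 393--416.

\bibitem{kmw}
D. Kleinbock, N. Moshchevitin and B. Weiss,
\emph{Singular vectors on manifolds and fractals},
arXiv:1912.13070.

\bibitem{landau}
E. Landau,
\emph{Absch\"atzungen von Charaktersummen, Einheiten und Klassenzahlen},
Nachr. Ges. Wiss. G\"ottingen (1918), 79--97.

\bibitem{leveque}
W. J. LeVeque,
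\emph{On Mahler's $U$-numbers},
J. London Math. Soc. 28 (1953), 220--229.

\bibitem{peck}
L. G. Peck,
\emph{Simultaneous rational approximations to algebraic numbers},
Bull. Amer. Math. Soc. 67 (1961), 197--201.

\bibitem{poelsU}
A. Po\"els,
\emph{On uniform polynomial approximation},
arXiv:2405.07219.

\bibitem{poelsW}
A. Po\"els,
\emph{On approximation to a real number by algebraic numbers of bounded degree},
arXiv:2405.08341.

\bibitem{roy}
D. Roy,
\emph{Approximation to real numbers by cubic algebraic integers I},
Proc. London Math. Soc. (3) 88 (2004), 42--62.

\bibitem{roysmall}
D. Roy,
\emph{Diophantine approximation in small degree},
arXiv:math/0303150.

\bibitem{schl1}
J. Schleischitz,
\emph{Approximation to an extremal number, its square and its cube},
arXiv:1602.04731.

\bibitem{schl2}
J. Schleischitz,
\emph{Cubic approximation to Sturmian continued fractions},
arXiv:1603.08808.

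\bibitem{shah}
N. A. Shah,
\emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on
Diophantine approximation},
Invent. Math. 177 (2009), 509--532.

\bibitem{wirsing}
E. Wirsing,
\emph{Approximation mit algebraischen Zahlen beschr\"ankten Grades},
J. Reine Angew. Math. 206 (1961), 67--77.

\bibitem{distance}
\emph{On the distance between two algebraic numbers},
preprint, 2026, arXiv:2612.21842.

\end{thebibliography}

\end{document}
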